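\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\renewcommand{\qedsymbol}{$\blacktriangleleft$}\begin{proof}}{\end{proof}}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lag}{\operatorname{lag}}
\newcommand{\off}{\operatorname{off}}
\newcommand{\trad}{\tau^{\mathrm{rad}}}
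\newcommand{\tcor}{\tau^{\mathrm{cor}}}

\title[Hitting radii for spanning trees in random geometric graphs]{Hitting radii and critical windows for spanning trees in random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Espuny D\'iaz, Lichev, Mitsche and Wesolek showed that, under a restriction on the degrees, $\sqrt d/2h$ is the sharp threshold for the random geometric graph $\cG(n,r,d)$ to contain a balanced spanning tree of height $h$. We remove the restriction and prove a hitting time theorem: for $d\ge2$, the tree typically appears at the very moment when one of its rooted subtrees can cover the $2^d$ vertices closest to the corners of the cube. We deduce that the threshold width has order $n^{-1/d}/h$ for $d\geq2$, and we show that it has order $1/(n\sqrt h)$ for $d=1$. This solves a problem of these authors. We also find the limit law of the hitting radius when $d\le 2$ or the root has at least $2^d$ children. Finally, for $d\ge2$, large $\Delta=n^{o(1)}$ and most $n$, we show that all spanning trees of maximum degree at most $\Delta$ are typically present as soon as the graph radius permits it.
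\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent uniform points of $Q\coloneqq[0,1]^d$. The \emph{random geometric graph} $\cG(n,r,d)$ has vertex set $\cX\coloneqq\{X_1,\ldots,X_n\}$, and its edges are the pairs at Euclidean distance at most $r$. The model goes back to Gilbert~\cite{Gil61}, and the monograph of Penrose~\cite{Pen03} is the standard reference. When $n$ and $d$ are clear we write $G(r)$ for this graph. If the points are kept fixed while $r$ grows, the graphs $G(r)$ form an increasing process. We study the moment at which this process acquires a prescribed spanning tree.

\subsection{Thresholds and hitting radii}

The \emph{hitting radius} $\tau$ of an increasing graph property is the least $r$ for which $G(r)$ has the property. A function $r^*$ is a \emph{sharp threshold} if $\tau/r^*\to1$ in probability. For $\eps\in(0,1/2)$, the \emph{$\eps$-threshold width} is the difference between the $(1-\eps)$-quantile and the $\eps$-quantile of $\tau$. Goel, Rai and Krishnamachari~\cite{GRK05} proved that, for fixed $\eps$, every increasing property has width $O(n^{-1/2})$ if $d=1$, $O(n^{-1/2}\log^{3/4}n)$ if $d=2$, and $O(n^{-1/d}\log^{1/d}n)$ if $d\ge3$.

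Finer information is given by \emph{hitting time theorems}. These state that $\tau$ is equal to the hitting radius of a simple necessary condition \emph{asymptotically almost surely} (a.a.s.), that is, with probability tending to $1$. For example, when $d\ge2$, the process a.a.s.\ becomes connected when it loses its last isolated vertex~\cite{Pen03}, and Hamiltonian when it becomes $2$-connected~\cite{BBKMW11,MPW11}.

\subsection{Spanning trees in random geometric graphs}

The \emph{level} of a vertex in a rooted tree is its distance from the root. Given integers $s_1,\ldots,s_h\ge2$, the \emph{balanced tree} over $(s_i)_{i=1}^h$ has \emph{height} $h$, and each of its vertices of level $i-1$ has $s_i$ children. For a tree $T$, let $\tau_T$ be the hitting radius for $\cG(|T|,r,d)$ to contain a copy of $T$. Throughout, we write
\[R\coloneqq\sqrt d/2.\]

Espuny D\'iaz, Lichev, Mitsche and Wesolek~\cite{ELMW} proved that $R/h$ is the sharp threshold for balanced trees with $\max_i s_i=o(h/\log h)$. They asked for the threshold width in the $s$-ary case, where all $s_i$ are equal to $s$. They also conjectured the sharp threshold for containing every member of $\cT(n,\Delta)$, the family of $n$-vertex trees with maximum degree at most $\Delta\geq3$. Write $\tau_\Delta$ for the hitting radius of this \emph{universality} property. Anastos, Diskin, Ignasiak, Lichev and Sha~\cite{ADILS} confirmed the conjecture. Their bounds show that, for $\Delta=n^{o(1)}$, a.a.s.
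\begin{equation}\label{eq:ADILS}
\frac{R}{\tau_\Delta}=\log_{\Delta-1}n+O\left(\frac{\log(\Delta\log n)}{\log(\Delta-1)}\right).
\end{equation}
They asked for a closer analysis of the critical window and for a simple hitting time criterion. More recently, Espuny D\'iaz~\cite{Esp26} related thresholds for spanning structures to a $d$-dimensional version of bandwidth, recovering a special case of the result of~\cite{ELMW}.

\subsection{Main results}

Our first result removes the restriction on the degrees and sharpens the error term.

\begin{theorem}\label{thm:location}
Fix $d\ge1$. As $h\to\infty$, a.a.s.\ all balanced trees $T$ of height $h$ simultaneously satisfy
\[\frac{R}{h+1}\le\tau_T\le\frac{R}{h-d}.\]
\end{theorem}

Let $o$ be the centre of $Q$ and let $\cC\coloneqq\{0,1\}^d$ be its set of corners. For $c\in\cC$, put $u_c\coloneqq(c-o)/R$, and let the \emph{corner vertex} $p_c$ be the point of $\cX$ closest to $c$ in the $\ell_1$ norm. A \emph{skeleton} of a rooted tree $T$ in $G(r)$ is an embedding of a union of paths $P_c\subseteq T$ ($c\in\cC$), all starting at the root, which maps the last vertex of $P_c$ to $p_c$. Let $\tcor_T$ be the hitting radius for the existence of a skeleton. Let $\trad_h$ be the hitting radius for having graph radius at most $h$.

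If $T$ has $n$ vertices and height $h$, then clearly $\tau_T\geq\max\{\tcor_T,\trad_h\}$. Although a skeleton has only $O(\log n)$ vertices when $T$ is balanced, it is the only obstruction.

\begin{theorem}\label{thm:hitting}
Fix $d\ge2$, and let $T$ be a balanced tree of height $h\to\infty$. Then a.a.s.\ $\tau_T=\tcor_T$. If $s_1\ge2^d$, then a.a.s.\ $\tau_T=\trad_h$.
\end{theorem}

Next we describe the critical window. Let $\rho_T$ be the least $r$ for which some map $V(T)\to\mathbb R^d$ covers $\cC$ and sends adjacent vertices to points at distance at most $r$. Let $\Pi$ be a Poisson process of intensity $1$ in $\mathbb R^d$. Let $(\xi_c)_{c\in\cC}$ be independent of $\Pi$ and of each other, with $\PP[\xi_c>t]=\exp(-d^{d/2}t^d/d!)$ for $t\geq0$.

\begin{theorem}\label{thm:window}
Fix $d\geq1$, and let $T$ be a balanced tree of height $h\to\infty$ on $n$ vertices.
\begin{enumerate}[label=$(\mathrm{\roman*})$]
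\item If $d=1$, then $n\sqrt{2h}\,\bigl(\tau_T-\frac1{2h}-\frac1n\bigr)$ converges in distribution to a standard normal variable.
\item If $d\ge2$, then $hn^{1/d}(\rho_T-\tau_T)$ is bounded in probability. For each fixed $\eps\in(0,1/2)$, the $\eps$-threshold width is $\Theta(n^{-1/d}/h)$.
\item If $d\ge2$ and $s_1\ge2^d$, then $\rho_T=R/h$, and $hn^{1/d}(R/h-\tau_T)$ converges in distribution to
\[\max_{y\in\Pi}\,\min_{c\in\cC}\,\bigl(\xi_c+\ip{y}{u_c}\bigr).\]
\end{enumerate}
\end{theorem}

For fixed $s$, the width for the $s$-ary tree is therefore $\Theta(1/(n\sqrt{\log n}))$ if $d=1$ and $\Theta(n^{-1/d}/\log n)$ if $d\ge2$. This solves the problem from~\cite{ELMW}.

When $s_1<2^d$, the root cannot send a different child towards each corner, and $R/h$ lies far outside the window. For instance, the binary tree in the plane has $\rho_T=1/(1+\sqrt{2h^2-4h+1})$. Proposition~\ref{prop:plane} gives the limit law in the remaining planar cases $s_1\in\{2,3\}$. We do not determine it when $d\ge3$ and $s_1<2^d$.

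The method also applies to universality.

\begin{theorem}\label{thm:universal}
For every $d\ge1$ there is a constant $C_0$ such that the following hold for $\Delta=\Delta(n)\ge3$.
\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item A.a.s.\ $R/\tau_\Delta=\log_{\Delta-1}n+O(1)$, where the implicit constant depends only on $d$.
\item Let $d\ge2$, and let $h$ be the smallest radius of a tree in $\cT(n,\Delta)$. If $h\to\infty$ and $n\ge C_0(\Delta-1)^{h-1}$, then a.a.s.\ $\tau_\Delta=\trad_h$. Moreover, $hn^{1/d}(R/h-\tau_\Delta)$ has the limit law of Theorem~\ref{thm:window}~$(\mathrm{iii})$.
\end{enumerate}
\end{theorem}

For fixed $\Delta$, part (i) replaces the error $O(\log\log n)$ in~\eqref{eq:ADILS} by $O(1)$. There are $\Delta(\Delta-1)^{h-1}$ values of $n$ with a given $h$, so part (ii) answers the hitting time question of~\cite{ADILS} for all but a $C_0/\Delta$ proportion of them. Its lower bound on $n$ is necessary up to the value of $C_0$; see Section~\ref{sec:conc}.

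\subsection{Outline of proof}

We cut the tree into a small top part and many small \emph{blocks} whose layers at least double in size. The blocks fill the cube from the corners inwards. Moving layers along segments through a tessellation is the approach of~\cite{ELMW}. Cutting the tree into pieces and filling cells from the outside, with overflow into a later cell, is the approach of~\cite{ADILS}.

Two new ingredients make the embedding exact. First, near a corner we move all the large layers by one and the same translation. A cell then receives at most half as many vertices as the cell one step further out, so no level of the tree is wasted. Second, the points very close to a corner are covered through thin cylinders whose dimensions depend on how urgent each point is. Thin regions were used to build single paths by D\'iaz, Mitsche, Perarnau and P\'erez-Gim\'enez~\cite{DMPP16}.

\section{Auxiliary results}\label{sec:aux}

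From now on $h$ is sufficiently large and $n\ge2^h$ is arbitrary. Implicit constants depend only on $d$, unless indicated otherwise, and all estimates are uniform in $n$. We work with radii
\begin{equation}\label{eq:range}
R/(h+1)\le r\le R/(h-d).
\end{equation}
Let $N$ be an odd integer with $h^4\le N\le h^4+2$, and tessellate $Q$ into $N^d$ cubic \emph{cells}. Set
\[L\coloneqq\lceil\log^2h\rceil,\quad \delta\coloneqq\frac{\sqrt d}{N},\quad \mu\coloneqq\frac{n}{N^d},\quad m\coloneqq2^{-L/2}n,\quad\sigma\coloneqq h^{-5/2},\quad\kappa\coloneqq\frac1{\log h},\quad k_0\coloneqq9d^3.\]
Cells have diameter $\delta$. Note that $h\delta+L^3r^3=o(\sigma)$, and that $h^am=o(\mu)$ for every fixed $a$.

For $x\in Q$, let $t_c(x)\coloneqq\ip{c-x}{u_c}=\|c-x\|_1/\sqrt d$, so that $\|c-x\|\le\sqrt d\,t_c(x)$. The \emph{depth} of $x$ is
\[\min_{c\in\cC}t_c(x)=R-\|x-o\|_1/\sqrt d,\]
which is a concave $1$-Lipschitz function of $x$. Since $\|x-o\|^2\le\|x-o\|_1/2$, a point $x$ of depth $t$ satisfies
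\begin{equation}\label{eq:depth}
\|x-o\|\le R-t/2.
\end{equation}
The depth of a cell is the depth of its centre. A cell of depth at most $20Lr$ is an \emph{outer cell} of the corner nearest to it.

We use Chernoff's bound in the following form~\cite[Corollary~2.3]{JLR}: a binomial variable with mean $\lambda$ deviates from $\lambda$ by at least $\theta\lambda$ with probability at most $2\mathrm e^{-\theta^2\lambda/3}$, for $0<\theta<1$.

We call $\cX$ \emph{regular} if every cell contains $(1\pm1/h)\mu$ points and no point lies on the boundary of a cell. For $d\ge2$, assign to each corner $c$ its own residue modulo $2^{d+2}$, and give $X_i$ \emph{colour} $c$ if $i$ has this residue. A \emph{cylinder} is an isometric copy of the product of an interval and a $(d-1)$-dimensional ball. We call $\cX$ \emph{typical} if it is regular and the following hold for every $c\in\cC$.
\begin{enumerate}[label=$(\mathrm T\arabic*)$]
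\item\label{T1} Every cell contains at most $0.3\mu$ coloured points.
\item\label{T2} For every $t>0$, at most $n(t/\kappa)^d$ points $x\in\cX$ have $t_c(x)\le t$.
\item\label{T3} We have $t_c(p_c)\le n^{-1/d}/\kappa$, and $t_c(p_c)\le(1-2\kappa)t_c(x)$ for all $x\in\cX\setminus\{p_c\}$.
\item\label{T4} Every cylinder in $Q$ with length and radius at least $1/n$ and with volume $V\ge n^{-4/5}$ contains $\Omega(nV)$ points of colour $c$.
\end{enumerate}
In particular, $\|p_c-c\|\le\delta$ when $\cX$ is typical.

\begin{lemma}\label{lem:typical}
The set $\cX$ is regular with probability at least $1-\mathrm e^{-\sqrt n}$. If $d\ge2$, then it is a.a.s.\ typical as $h\to\infty$.
\end{lemma}

\begin{proof}
Regularity and \ref{T1} follow from Chernoff's bound and a union bound over the cells.

The set $\{t_c\le t\}$ has volume at most $(\sqrt d\,t)^d$. Hence the $j$-th smallest value $t_j$ of $t_c$ on $\cX$ is below $\kappa(j/n)^{1/d}$ with probability at most $(\mathrm ed^{d/2}\kappa^d)^j$. Summing over $j$ gives \ref{T2}. For $t\le1/\sqrt d$, this set is a simplex of volume $d^{d/2}t^d/d!$. Thus $n^{1/d}t_1$ converges in distribution to $\xi_c$, and $(t_1/t_2)^d$ is uniform on $[0,1]$ conditionally on any value $t_2\le1/\sqrt d$. This gives \ref{T3}.

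For \ref{T4}, halve the dimensions of a cylinder and round its centre, axis and dimensions to precision $n^{-2}$. The result lies inside the original cylinder, has volume $\Omega(V)$, and belongs to a fixed family of $n^{O(1)}$ cylinders. Chernoff's bound and a union bound over this family finish the proof.
\end{proof}

Let $\tcor_h$ be the least $r$ for which some vertex of $G(r)$ is within graph distance $h$ of all corner vertices. Clearly $\tcor_h\le\trad_h$. If $\cX$ is regular, then
\begin{equation}\label{eq:rad}
(R-\delta)/h\le\trad_h\le R/h+3\delta.
\end{equation}
For the lower bound, consider points in two opposite corner cells. For the upper bound, divide the segment from a point of the central cell to any other point into $h$ equal parts, and pick a point in the cell of each division point. The lower bound also holds for $\tcor_h$ when $\cX$ is typical.

The next lemma says that efficient routes to different corners separate early.

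\begin{lemma}\label{lem:separate}
Let $r>0$, $\eta\ge0$ and $E\coloneqq hr+\eta-R$. If $x_0$ is within distance $hr+\eta$ of every corner, then $\|x_0-o\|\le\sqrt d\,E$. If moreover $x$ is within distance $jr$ of $x_0$ and within distance $(h-j)r+\eta$ of two distinct corners, then $jr\le4d^{3/2}E$.
\end{lemma}

\begin{proof}
We have $\ip{x_0-o}{u_c}\ge R-\|c-x_0\|\ge-E$ for all $c$, so $\|x_0-o\|_1\le\sqrt d\,E$. Similarly, $\ip{x-o}{u_c}\ge jr-E$ for each of the two corners. The average of their unit vectors has norm at most $\sqrt{1-1/d}\le1-1/(2d)$. Hence $jr-E\le(1-1/(2d))jr+\sqrt d\,E$, which gives the claim.
\end{proof}

If \eqref{eq:range} holds and $\eta\le\delta$, then $E\le2dr$. So, for a skeleton with paths of length at most $h$ in a typical set, the root is mapped to $o+O(r)$, the paths have length $h-O(1)$, and their vertices of level $k_0$ are distinct. At $r=\tcor_h$ we even have $E=o(r)$ by \eqref{eq:rad}, and this yields the following fact for typical $\cX$.
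\begin{equation}\label{eq:spider}
\parbox{0.85\textwidth}{In $G(\tcor_h)$ there are paths of length at most $h$ from a vertex $x_0$ to the $2^d$ corner vertices, any two of which share only $x_0$.}
\end{equation}
Indeed, take shortest paths. A common vertex of two of them would have the same index $j\geq1$ on both, contradicting Lemma~\ref{lem:separate}.

\begin{lemma}\label{lem:path}
Let $d\ge2$, let $\cX$ be typical, and put $\zeta\coloneqq n^{-1/d}h^{-2}$. Let $a,b\in\cX$, where $a=o+O(1/h)$, and $b$ is a corner vertex or $b=o+O(1/h)$. Let $g\le h$ be a positive integer with $r_0\coloneqq\|a-b\|/g=\Theta(1/h)$. Then $G(r_0+\zeta)$ contains an $a$--$b$ path with $g$ edges whose interior avoids any given set of $O(h)$ points.
\end{lemma}

\begin{proof}
Divide the segment $ab$ into $g$ equal parts. Around each inner division point take the cylinder with axis $ab$, length $\zeta/2$ and radius $\sqrt{\zeta r_0}/2$. These cylinders are disjoint and lie in $Q$. Their volume is at least $n^{-(d+1)/(2d)}h^{-O(1)}\ge n^{-4/5}$, so by \ref{T4} each contains an allowed point. Consecutive points are at distance at most $((r_0+\zeta/2)^2+\zeta r_0)^{1/2}\le r_0+\zeta$.
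\end{proof}

\section{Embedding trees in geometric graphs}\label{sec:embed}

The results of this section are deterministic, and $r$ always satisfies \eqref{eq:range}. A point is \emph{free} until a vertex is mapped to it. To \emph{put} vertices into a cell is to map them to distinct free points of that cell.

\subsection{Filling the cube}

A \emph{block of height $H$} is a graph $B$ with at most $m$ vertices, together with a partition into non-empty \emph{layers} $B_1,\ldots,B_H$. We require that $|B_{j+1}|\ge2|B_j|$ for $j<H$, and that every edge lies within a layer or joins consecutive layers. We write $H(B)$ for the height.

For $c\in\cC$, let $w_c$ be the integer multiple of $\delta u_c$ with $r-2\delta<\ip{w_c}{u_c}\le r-\delta$. Translation by $w_c$ preserves the grid. If a cell $q$ has depth at most $21Lr$ and nearest corner $c$, put $q^+\coloneqq q+w_c$. For all other cells put $q^+\coloneqq\varnothing$.

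\begin{lemma}\label{lem:fill}
Let $\cX$ be regular, and let $Y\subseteq\cX$ satisfy
\begin{equation}\label{eq:free}
|Y\cap q|\ge\mu/25+|Y\cap q^+|/2\qquad\text{for every cell $q$ of depth at least $r/2$.}
\end{equation}
Let $\cB$ be a family of disjoint blocks, with heights in $[h-3L,h]$ and with $|Y|$ vertices in total. Suppose that each $B\in\cB$ has a \emph{source} $a_B$ with $\|a_B-o\|\le3Lr$. Suppose also that there are disjoint subfamilies $\cB_c$ ($c\in\cC$), each with at least $n/\sqrt h$ vertices in total, such that
\begin{equation}\label{eq:reach}
\|y-a_B\|\le H(B)r-\sigma\qquad\text{for all $B\in\cB_c$ and all $y\in Y$ in outer cells of $c$.}
\end{equation}
Then the union of the blocks embeds into $G(r)[Y]$ so that the first layer of each block $B$ lies within distance $r-\delta$ of $a_B$.
\end{lemma}

\begin{proof}
Initially, the free points are those of $Y$. We give each cell a turn, in order of non-decreasing depth, during which all its free points get used. The outer cells come first and the central cell comes last. Apart from the current cell, the three subroutines below only use cells of depth at least $r/2$ whose turn has not yet come. Claim~\ref{claim:room} will show that these have enough free points.

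\emph{First subroutine.} Let $q$ be the current cell, an outer cell of $c$ with centre $z$. While $q$ has a free point $y$, take an unused block $B\in\cB_c$, say of height $H$, and embed it from its last layer to its first as follows.

Put $B_H$ into $q$. If $q$ becomes full, put the rest of $B_H$ into $q-w_c$; we call this an \emph{overflow}. For $1\le i\le L$, put $B_{H-i}$ into $q-iw_c$. Now let $z'\coloneqq z-Lw_c$. For every point $x$ of the segment $zz'$, the angle between $x-a_B$ and $u_c$ is $O(Lr)$. Hence, by \eqref{eq:reach},
\[\|z'-a_B\|\le\|y-a_B\|+\delta-L\|w_c\|+O(L^3r^3)\le(H-L)(r-3\delta).\]
For $1\le j<H-L$, put $B_j$ into the cell containing $a_B+j(z'-a_B)/(H-L)$. By concavity of the depth, these cells have depth at least that of $q$ plus $r$. All edges of $B$ have length at most $r$, and $B_1$ lies within $r-2\delta$ of $a_B$.

The family $\cB_c$ is not exhausted. Indeed, apart from at most one block per cell, every block used puts at least half of its vertices into the outer cells of $c$. So the blocks used have total size $O(nL/h)+N^dm=o(n/\sqrt h)$.

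\emph{Second subroutine.} Once all outer cells are full, take each unused block $B$. For $1\le j\le4L$, put $B_j$ into the cell containing $a_B+j(o-a_B)/(4L)$. The steps have length at most $3r/4$, and $B_{4L}$ lies in the central cell.

\emph{Third subroutine.} Let the current cell $q$ be neither outer nor central. Let $\hat q$ be a cell of greater depth that shares a facet with $q$, and let $\hat z$ be its centre. While $q$ has a free point, take an unfinished block $B$, say of height $H$. Such a block exists because there are as many free points as unembedded vertices. By \eqref{eq:depth},
\[\|\hat z-o\|\le R-10Lr\le(H-5L)(r-2\delta).\]
For $1\le j\le H-5L$, put $B_{4L+j}$ into the cell containing $o+j(\hat z-o)/(H-5L)$. In each coordinate, the centre of this cell lies between $o$ and $\hat z$, so its depth is at least that of $\hat q$. Put the last $L$ layers of $B$ into $q$, with overflow into $\hat q$ if $q$ becomes full. Again all edges have length at most $r$.

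When the turn of the central cell comes, all free points lie in it. We put all remaining vertices there.

\begin{claim}\label{claim:room}
A cell $q$ of depth at least $r/2$ does not run out of free points before its turn.
\end{claim}

\begin{claimproof}
Before its turn, $q$ receives three kinds of vertices. First, there are vertices from layers $B_j$ with $j\le H(B)-L$. Over all blocks, there are at most $2^{1-L}n\le m$ of these. Second, there are overflows, which come from at most $2d+1$ blocks.

Third, there are layers $B_{H-i}$ with $1\le i<L$ placed in the first subroutine. Whenever such a layer is put into $q$, the layer $B_{H-i+1}$ has just been put into $q^+$, and it is at least twice as large. The only exception is the single overflow of $q^+$. So the third kind accounts for at most $(|Y\cap q^+|+m)/2$ vertices. The total is at most $|Y\cap q^+|/2+O(m)$, which is less than $|Y\cap q|$ by \eqref{eq:free}.
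\end{claimproof}

Thus all three subroutines can be carried out.
\end{proof}

A \emph{frame} of a tree $T$ is a set $S$ of at most $m$ vertices such that every component of $T-S$ is a block with height in $[h-3L,h]$, whose first layer contains all its vertices with a neighbour in $S$. The next lemma suffices whenever there is some room to spare.

\begin{lemma}\label{lem:robust}
Let $\cX$ be regular, let $T$ be an $n$-vertex tree, and let $S$ be a frame that contains all vertices within distance $L$ of a non-empty set $S_0$. Let the components of $T-S_0$ be distributed among classes $A_c$ ($c\in\cC$). Let $b$ map $S_0$ into the ball of radius $r/3$ around $o$, taking a single value $b_c$ on the neighbours of $A_c$. Suppose that, for each $c$, the blocks $B\subseteq A_c$ with
\begin{equation}\label{eq:robust}
(H(B)+L)r\ge R-\ip{b_c-o}{u_c}+r/\sqrt h
\end{equation}
have at least $n/\sqrt h$ vertices in total. Then $T\subseteq G(r)$.
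\end{lemma}

\begin{proof}
Put each $x\in S_0$ into the cell containing $b(x)$. Put each $x\in S\cap A_c$ into the cell containing $b_c+\min\{\operatorname{dist}(x,S_0),L\}(r-2\delta)u_c$. This embeds $T[S]$. As $|S|=o(\mu)$, the set $Y$ of free points satisfies \eqref{eq:free}.

Give every block in $A_c$ the source $a_c\coloneqq b_c+L(r-2\delta)u_c$. Its neighbours in $S$ lie within $\delta$ of $a_c$. A point $y$ in an outer cell of $c$ lies between $a_c$ and $c$ in each coordinate. Therefore
\[\|y-a_c\|\le\|c-a_c\|\le R-Lr-\ip{b_c-o}{u_c}+O(r^2+L\delta).\]
So \eqref{eq:robust} implies \eqref{eq:reach}, and Lemma~\ref{lem:fill} completes the embedding.
\end{proof}

\subsection{Extending a skeleton}

Let $T$ be rooted, with a frame that contains all vertices of level at most $L$. We call a block \emph{full} if it consists of a vertex of level $L+1$ and all its descendants, it has height $h-L$, and no child lies in an earlier layer than its parent.

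\begin{proposition}\label{prop:extend}
Let $d\ge2$ and let $\cX$ be typical. Let $T$ be a rooted $n$-vertex tree with a frame $S$ that contains all vertices of level at most $L$. Let $\phi$ be a skeleton of $T$ in $G(r)$ with domain $F=\bigcup_cP_c$, where each $P_c$ has at most $h$ edges and ends in a full block.

Suppose that there are vertices $v_c\in P_c$ of level at most $k_0$, and pairwise disjoint sets $U_c$ of children of $v_c$ outside $F$, such that the full blocks descending from each $U_c$ have at least $\kappa n$ vertices in total. Then $\phi$ extends to an embedding of $T$ into $G(r)$.
\end{proposition}

\begin{proof}
We first cover the points closest to each corner. Fix $c$, let $k$ be the level of $v_c$, and put
\[p\coloneqq p_c,\qquad a\coloneqq\phi(v_c),\qquad e\coloneqq\frac{p-a}{\|p-a\|},\qquad r_0\coloneqq\frac{\|p-a\|}{h-k}.\]
By Lemma~\ref{lem:separate} we have $a=o+O(r)$, so $e=u_c+O(1/h)$ and $r/2\le r_0\le r$. Let $y\in\cX\setminus\{p\}$ and $t\coloneqq t_c(y)$. By \ref{T3}, $\ip{p-y}{u_c}\ge2\kappa t$. Hence
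\begin{equation}\label{eq:gap}
\|p-y\|\le2\sqrt d\,t\qquad\text{and}\qquad\ip{p-y}{e}\ge2\kappa t-O(t/h)\ge\kappa t.
\end{equation}

Choose full blocks descending from $U_c$, one at a time, until the total size $M$ of their last layers is at least the number of free points with $t_c\le h^{-2}$. Map these last layers to the $M$ free points with the smallest values of $t_c$. By regularity, $M=O(nh^{-2d})$, and all these points have $t_c\le2h^{-2}$.

Let $Z$ consist of the chosen blocks, the set $U_c$, and all descendants of $U_c$ of level at most $L$. A vertex of level $j\le L$ gets \emph{rank} $h-j$, and a vertex in layer $j$ of a chosen block gets rank $h-L-j$. Thus the last layers have rank $0$, and a child of a vertex of rank $i$ has rank $i$ or $i-1$.

For $x\in Z$ of rank $0$, let $t(x)$ be the value of $t_c$ at its image. For $x\in Z$ of rank $i\ge1$, let $t(x)$ be the minimum of $2h^{-2}$ and of the values $t(x')$ over its children $x'\in Z$ of rank $i-1$.

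For $z\in\mathbb R^d$, let $\lag_i(z)\coloneqq\ip{p-ir_0e-z}{e}$, and let $\off(z)$ be the distance from $z$ to the line $ap$. The \emph{window} of a vertex $x\in Z$ of rank $i\ge1$ with $t(x)=t$ is the cylinder
\[W(x)\coloneqq\left\{z:\ \frac{\kappa t}{2i+1}\le\lag_i(z)\le\frac{\kappa t}{2i},\quad\off(z)\le\frac{\sqrt{\kappa tr_0}}{4(i+1)}\right\}.\]
It lies within $O(h^{-3/2})=o(r)$ of $p-ir_0e$. So the windows lie in $Q$, their points have depth at least $r/3$, and windows of different ranks are disjoint.

\begin{claim}\label{claim:windows}
The vertices of $Z$ of positive rank can be mapped to distinct free points of colour $c$ in their windows.
\end{claim}

\begin{claimproof}
We treat the vertices in order of non-decreasing $t(x)$. Let $x$ have rank $i$ and $t(x)=t$. By \ref{T2}, $t\ge\kappa n^{-1/d}$. The volume $V$ of $W(x)$ satisfies
\[V=\Omega\bigl((\kappa t)^{(d+1)/2}h^{-(d-1)/2}i^{-(d+1)}\bigr),\]
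so $V\geq n^{-4/5}$. By \ref{T4}, the window contains $\Omega(nV)$ points of colour $c$. Only $O(h)=o(nV)$ of these are used by $\phi$. It remains to show that $o(nV)$ vertices $x'$ of rank $i$ have $t(x')\le t$.

Suppose that $t<2h^{-2}$. Then each such $x'$ is the $i$-th ancestor of a vertex $x''$ of rank $0$ with $t(x'')\le t$. By \ref{T2}, there are at most $n(t/\kappa)^d$ of them. There are also at most $M2^{-i/2}$ of them. Indeed, the chosen blocks have at most $M2^{-i}$ vertices of rank $i$, and for $i\ge h-L$ we use that at most $M2^{-(h-L-1)}$ blocks were chosen. Take the geometric mean of the two bounds with weights $(d+1)/(2d)$ and $(d-1)/(2d)$. This gives
\[O\bigl(n(t/\kappa)^{(d+1)/2}h^{-(d-1)}2^{-i/8}\bigr)=O\bigl(\kappa^{-(d+1)}h^{-(d-1)/2}\bigr)\cdot nV=o(nV).\]
If $t=2h^{-2}$, the same two bounds hold for the vertices in the chosen blocks. The other vertices of $Z$ lie in $S$, and $m=o(nV)$ for this value of $t$.
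\end{claimproof}

We check the edges of $T[Z\cup\{v_c\}]$. Two vertices of equal rank are at distance $o(r)$. Now let $x$, of rank $i$, be the parent of $x'$, of rank $i-1$. Let $z$ and $z'$ be their images, and put $t'\coloneqq t(x')$. Then $t(x)\le t'$, where we set $t(v_c)\coloneqq0$. We have
\[\lag_{i-1}(z')\ge\frac{\kappa t'}{2i-1}\qquad\text{and}\qquad\off(z')\le\frac{\sqrt{\kappa t'r_0}}{4i}.\]
For $i=1$ these follow from \eqref{eq:gap} and $t'\le2h^{-2}$. Hence $g\coloneqq\lag_{i-1}(z')-\lag_i(z)$ satisfies $\kappa t'/(4i^2)\le g\le r_0$, and $\off(z)+\off(z')\le\sqrt{gr_0}$. Therefore
\[\|z-z'\|^2\le(r_0-g)^2+gr_0\le r_0^2\leq r^2.\]

We carry out this construction for every corner. Different corners use different colours, so there are no conflicts. The set $F'$ of vertices embedded so far is closed under taking ancestors.

Next we embed the rest of $S$ and the rest of the blocks met by $F$. For $z\in\cX$, let $q(z)$ be the cell containing $z$ if that cell has depth at least $r/2$. Otherwise, let $q(z)$ be the cell containing $z-3ru_c/4$, where $c$ is the corner nearest to $z$. In both cases $q(z)$ has depth at least $r/2$ and lies within distance $r$ of $z$. Put each of the $O(m)$ vertices in question into $q(z)$, where $z$ is the image of its nearest ancestor in $F'$. All edges between embedded vertices now have length at most $r$. By \ref{T1}, every cell of depth at least $r/2$ keeps at least $0.6\mu$ free points, so the set $Y$ of free points satisfies \eqref{eq:free}.

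For each remaining block $B$, let $a_B$ be the image of its ancestor of level $L$. Then $\|a_B-o\|\le Lr+O(r)$. By construction, all neighbours of $B$ in $S$ lie in the cell containing $a_B$.

Let $\cB_c$ be the family of remaining full blocks descending from $U_c$. They have at least $\kappa n-2M\ge n/\sqrt h$ vertices in total. Their sources lie in windows of rank $h-L$, and hence within $O(\sqrt\kappa\,h^{-5/2})=o(\sigma)$ of $a^*\coloneqq p-(h-L)r_0e$. If $y\in Y$ lies in an outer cell of $c$, then $h^{-2}<t_c(y)=O(Lr)$. So \eqref{eq:gap} gives
\[\|y-a^*\|\le(h-L)r_0-\kappa t_c(y)+O(t_c(y)^2)\le(h-L)r-\kappa h^{-2}/2\le(h-L)r-2\sigma.\]
Thus \eqref{eq:reach} holds, and Lemma~\ref{lem:fill} completes the embedding.
\end{proof}

\section{Balanced trees in random geometric graphs}\label{sec:balanced}

Let $T$ be a balanced tree of height $h$ on $n$ vertices, so that $n\ge2^h$. For $L\le j\le2L$, the vertices of level at most $j$ form a frame. Its blocks have height $h-j$, and their layers are the levels of $T$. Unless stated otherwise we take $j=L$, in which case every block is full.

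\subsection{The hitting radius}

\begin{proof}[Proof of Theorem~\ref{thm:location}]
By Lemma~\ref{lem:typical}, a.a.s.\ $\{X_1,\ldots,X_n\}$ is regular for all $n\ge2^h$. The lower bound then follows from \eqref{eq:rad}.

For the upper bound, let $r=R/(h-d)$. Let $S_0$ consist of the levels $0,\ldots,d-1$, let $b\equiv o$, and let $S$ consist of the levels up to $d-1+L$. Level $d$ has at least $2^d$ vertices. Split it into $2^d$ parts as equally as possible, and let the classes $A_c$ consist of these parts and their descendants. Every block satisfies $(H(B)+L)r=(h-d+1)r=R+r$, so Lemma~\ref{lem:robust} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Assume that $\cX$ is typical, and let $r\coloneqq\tcor_T$. Since $\tcor_h\le r\le\tau_T\leq R/(h-d)$, condition \eqref{eq:range} holds. Take a skeleton in $G(r)$, with domain $F$. By Lemma~\ref{lem:separate}, its paths end in blocks and have distinct vertices of level $k_0$.

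Suppose first that $s_j\le2^{d+1}$ for all $j\le k_0+1$. Let $v_c$ be the vertex of level $k_0$ on $P_c$, and let $U_c$ consist of one child of $v_c$ outside $F$.

Otherwise, let $j\le k_0+1$ be minimal with $s_j>2^{d+1}$, and let $v_c$ be the vertex of level $j-1$ on $P_c$. Each $v_c$ has at least $s_j/2$ children outside $F$. So we can choose disjoint sets $U_c$ of size $\lfloor s_j/2^{d+1}\rfloor\ge s_j/2^{d+2}$.

In both cases, each $U_c$ contains a proportion $\Omega(1)$ of its level. Proposition~\ref{prop:extend} now gives $\tau_T\le\tcor_T$, and hence equality.

If $s_1\ge2^d$, then the paths in \eqref{eq:spider} form a skeleton of $T$. Hence $\tau_T=\tcor_T\le\tcor_h\le\trad_h\le\tau_T$.
\end{proof}

\subsection{The critical window for \texorpdfstring{$d\ge2$}{d at least 2}}

We have $R/h\le\rho_T\le R/(h-d+1)$. For the upper bound, map the levels $0,\ldots,d-1$ to $o$ and then move straight to the corners. If $s_1\ge2^d$, then $\rho_T=R/h$. If $s_1<2^d$, then some child of the root must serve two corners, and Lemma~\ref{lem:separate} gives $\rho_T=R/h+\Omega(h^{-2})$.

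\begin{proof}[Proof of Theorem~\ref{thm:window}~$(\mathrm{ii})$]
By Theorem~\ref{thm:hitting}, we may work with $\tau\coloneqq\tcor_T$. Put $\rho\coloneqq\rho_T$, and assume that $\cX$ is typical.

In a skeleton in $G(\tau)$, the last $h/2$ edges of $P_c$ belong to no other path. Spread the displacement $c-p_c$ evenly over these edges, and map each vertex outside the skeleton to the image of its nearest ancestor in it. This shows that $\rho\le\tau+O(\max_c\|c-p_c\|/h)$, and $n^{1/d}\max_c\|c-p_c\|$ is bounded in probability.

For the converse, fix a map attaining $\rho$, and a path from the root to a preimage of each corner. By Lemma~\ref{lem:separate}, these paths have distinct vertices of level $k_0$. Their first $k_0$ edges form a tree $F_0$ of bounded size, which is mapped within $O(\rho)$ of $o$. Let $\eta\coloneqq An^{-1/d}$ for a constant $A$. Contract the image of $F_0$ towards $o$ by the factor $1-2\eta/\rho$. Each vertex moves by $O(\eta)$, and each edge now has length at most $\rho-2\eta$.

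With probability tending to $1$ as $A\to\infty$, uniformly in large $h$, we have $\|p_c-c\|\le\eta$ for all $c$, and the ball of radius $\eta$ around each new position contains at least $|F_0|$ points. Then $F_0$ embeds into $G(\rho)$, with the leaf belonging to $c$ within distance $(h-k_0)\rho+O(\eta)$ of $p_c$. Lemma~\ref{lem:path} completes this to a skeleton, so $\tau\le\rho+O(\eta/h)$. This proves boundedness in probability, and hence the upper bound on the width.

For the lower bound on the width, fix $\beta>0$ with $2\beta<1-2\eps$. Choose $A$ so that, with probability at least $1-\beta$, we have $t_c(p_c)\le An^{-1/d}$ for all $c$. For a constant $\theta\in(0,1)$, put $\eta\coloneqq\theta n^{-1/d}$ and $\psi(x)\coloneqq o+(1-\eta)(x-o)$. Independently for each $i$, let $X_i'\coloneqq\psi(X_i)$ with probability $(1-\eta)^d$. Otherwise, \emph{resample} $X_i'$ uniformly from $Q\setminus\psi(Q)$. The points $X_i'$ are again independent and uniform in $Q$.

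Given a skeleton in $G(r)$, the probability that one of its $O(h)$ points is resampled is $O(h\eta)=o(1)$. The expected number of resampled points with new depth at most $(A+R)n^{-1/d}$ is $O_A(\theta)$, which is less than $\beta$ if $\theta$ is small. Note that $t_c(\psi(x))=\eta R+(1-\eta)t_c(x)$. So, outside these exceptional events, the new corner vertices are the points $\psi(p_c)$, and $\psi$ maps the skeleton to a skeleton at radius $(1-\eta)r$. Thus, uniformly in $r$,
\[\PP[\tau\le(1-\eta)r]\ge\PP[\tau\le r]-2\beta-o(1).\]
Take $r$ to be the $(1-\eps)$-quantile of $\tau_T$. It follows that the width is at least $\eta r=\Omega_\eps(n^{-1/d}/h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}~$(\mathrm{iii})$]
We showed above that a.a.s.\ $\tau_T=\tcor_h$. We now find the limit law of $\tcor_h$, using only that $n\ge2^h$. Put $D\coloneqq\min_{x\in\cX}\max_c\|x-p_c\|$. For every $x$,
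\[\max_c\|x-p_c\|\ge\max_c\ip{p_c-x}{u_c}\ge R-\max_ct_c(p_c)+\|x-o\|/\sqrt d.\]
Hence the minimiser has the form $x=o+n^{-1/d}y$ with $y$ bounded in probability. By Lemma~\ref{lem:path}, a.a.s.\ $D/h\le\tcor_h\le D/h+\zeta$. For bounded $y$ and bounded $n^{1/d}t_c(p_c)$,
\[\|x-p_c\|=R-t_c(p_c)-n^{-1/d}\ip{y}{u_c}+O(n^{-2/d}).\]
The process $n^{1/d}(\cX-o)$ on bounded sets and the variables $n^{1/d}t_c(p_c)$ converge jointly to $\Pi$ and $(\xi_c)$. The result follows from the continuous mapping theorem.
\end{proof}

In the plane we can also treat roots of small degree. Let $e_1,e_2$ be the coordinate vectors.

\begin{proposition}\label{prop:plane}
Let $d=2$ and fix $s_1\in\{2,3\}$. If $s_1=2$, put $(g,h')\coloneqq(2,h-1)$ and $\cN\coloneqq\{e_1,e_2\}$. If $s_1=3$, put $(g,h')\coloneqq(1,h)$ and $\cN\coloneqq\{\pm e_1,\pm e_2\}$. Then $\rho_T$ is the solution $\rho$ of
\begin{equation}\label{eq:plane}
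\sqrt{(h-1)^2\rho^2-1/4}+g\rho+\sqrt{h'^2\rho^2-1/4}=1.
\end{equation}
Moreover, $h\sqrt n(\rho_T-\tau_T)$ converges in distribution to
\[\max_{\nu\in\cN}\ \max_{\substack{\alpha\in\Pi_\nu,\ \beta\in\Pi'_\nu\\ \ip{\alpha-\beta}{\nu}\le0}}\ \min\Bigl\{\min_{c:\,\ip{u_c}{\nu}>0}\bigl(\xi_c+\ip{\alpha}{u_c}\bigr),\ \min_{c:\,\ip{u_c}{\nu}<0}\bigl(\xi_c+\ip{\beta}{u_c}\bigr)\Bigr\},\]
where the $\Pi_\nu$ and $\Pi_\nu'$ are independent copies of $\Pi$, independent of $(\xi_c)$.
\end{proposition}

\begin{proof}
Expanding \eqref{eq:plane} gives $h\rho=R+(x+o(1))\rho$, where $x=(1-1/\sqrt2)/(s_1-1)<1$. So, at radii up to $\rho+o(h^{-2})$, no child of the root can serve two opposite corners. Consequently some child serves exactly the two corners on one side of the square. Let $\nu$ be the outward normal of this side, and let $a$ be the image of the child. Let $b$ be the image of the other child if $s_1=2$, and of the root if $s_1=3$. We may assume that $\nu\in\cN$. Then
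\begin{equation}\label{eq:constraints}
\|a-b\|\le gr,\qquad\|a-c\|\le(h-1)r\ \text{ if }\ip{u_c}{\nu}>0,\qquad\|b-c\|\le h'r\ \text{ if }\ip{u_c}{\nu}<0.
\end{equation}
Conversely, any such $a$ and $b$ give a map that covers $\cC$. Projecting onto $\nu$ shows that \eqref{eq:constraints} is solvable exactly when $r\ge\rho$, so $\rho_T=\rho$. At $r=\rho$ the solution is
\[a_\nu=o+\bigl(1/2-\sqrt{(h-1)^2\rho^2-1/4}\bigr)\nu,\qquad b_\nu=a_\nu-g\rho\nu.\]
The coefficients of $\rho\nu$ in $a_\nu-o$ and $b_\nu-o$ are $\pm1$ if $s_1=2$, and $(\sqrt2\pm1)/2+o(1)$ if $s_1=3$. So these $2|\cN|$ points are at mutual distance $\Omega(1/h)$.

The same reasoning applies to skeletons. By Theorems~\ref{thm:hitting} and~\ref{thm:window}~(ii) and Lemma~\ref{lem:path}, a.a.s.\ $\tau_T$ is within $\zeta$ of the least $r$ for which \eqref{eq:constraints}, with $p_c$ in place of $c$, holds for some $\nu\in\cN$ and $a,b\in\cX$.

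Write $a=a_\nu+\alpha/\sqrt n$, $b=b_\nu+\beta/\sqrt n$ and $r=\rho-z/(h\sqrt n)$. Suppose that $z$ and all $\sqrt n\,t_c(p_c)$ are bounded. A norm is at least its linearisation, so the constraints give
\[\ip{\alpha}{\nu}\ge\|\alpha\|/2-O(1),\qquad-\ip{\beta}{\nu}\ge\|\beta\|/2-O(1),\qquad\ip{\alpha-\beta}{\nu}\le O(1).\]
Thus $\alpha$ and $\beta$ are bounded. The constraints then read
\[\ip{\alpha-\beta}{\nu}\le o(1),\qquad z\le\sqrt n\,t_c(p_c)+\ip{\alpha}{u_c}+o(1),\qquad z\le\sqrt n\,t_c(p_c)+\ip{\beta}{u_c}+o(1),\]
for the respective corners. The rescaled processes around the points $a_\nu$ and $b_\nu$ converge to independent Poisson processes, jointly with the corner variables. In the limit, almost surely no pair has $\ip{\alpha-\beta}{\nu}=0$. The continuous mapping theorem finishes the proof.
\end{proof}

\subsection{The critical window for \texorpdfstring{$d=1$}{d=1}}

On the line, the losses along a path outweigh the distances from the endpoints to $\cX$, and we need a different argument.

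\begin{proof}[Proof of Theorem~\ref{thm:window}~$(\mathrm{i})$]
Fix $x\in\mathbb R$, and put $r\coloneqq1/(2h)+1/n+x/(n\sqrt{2h})$ and $A\coloneqq h^{1/4}$. Let $\Phi$ be the standard normal distribution function. We show that $\PP[T\subseteq G(r)]\to\Phi(x)$.

Given $z_0=\pm A/n$, define the \emph{greedy walk} by letting $z_{j+1}$ be the largest point of $\cX$ not exceeding $z_j+r$. Find each $z_{j+1}$ by scanning leftwards from $z_j+r$. As long as the total length scanned is below $r/2$, the first $2h-1$ scanned intervals are disjoint and lie in $[0,1]$. Hence, outside an event of probability $o(1)$, the total loss $g\coloneqq z_0+(2h-1)r-z_{2h-1}$ can be coupled to equal the $(2h-1)$-th smallest of $n$ uniform points. So $(ng-2h)/\sqrt{2h}$ is asymptotically standard normal. Since $A=o(\sqrt h)$, for either choice of $z_0$ and either sign we get
\begin{equation}\label{eq:greedy}
\PP[z_{2h-1}+r\ge1\pm A/n]\to\Phi(x).
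\end{equation}

A.a.s.\ the two extreme points of $\cX$ are within $A/n$ of $0$ and $1$. If $T\subseteq G(r)$, they are joined by a path with at most $2h$ edges. This path never overtakes the greedy walk started at $A/n$. So \eqref{eq:greedy} gives $\PP[T\subseteq G(r)]\le\Phi(x)+o(1)$.

For the converse, let $z_0=-A/n$ and suppose that $z_{2h-1}+r\ge1+A/n$. We show that $T\subseteq G(r)$ outside an event of probability $o(1)$. Assume that $\cX$ is regular, draw $T$ in the plane, and map the root to $z_h$. The \emph{right side} of $T$ consists of the $\lfloor s_1/2\rfloor$ rightmost children of the root and their descendants. We describe its embedding; the left side is treated symmetrically.

Say that a vertex of level $h-i$ has \emph{rank} $i$, and number the vertices of each rank from the right. Put $f_i\coloneqq1+A/n-ir$. If a vertex of rank $i$ is mapped to $z$, call $n(f_i-z)$ its \emph{lag}. Take as few rightmost blocks as possible so that they have $M\ge nh^{-2}$ leaves, and let $Z$ consist of these blocks and their ancestors. Then $M=(1+o(1))nh^{-2}$. Define
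\[\lambda(i,j)\coloneqq(3/2)^i(j-1)+(3/4)^iA.\]
Map the vertex of $Z$ with rank $i$ and number $j$ as follows.
\begin{itemize}
\item If $i=0$, use the $j$-th largest point of $\cX$.
\item If $i\ge1$ and $j=1$, use $z_{2h-i}$. The lag then lies in $[-O(h),0]$.
\item If $i\ge1$ and $j\ge2$, use the $\lceil\lambda(i,j)\rceil$-th point of $\cX$ to the left of $f_i$.
\end{itemize}
In the third case $(j-1)2^i\le M$, so $h^{1/10}\le\lambda(i,j)\le(3/4)^i(M+A)$. By Chernoff's bound and a union bound, a.a.s.\ every lag in the third case is $(1\pm0.1)\lambda(i,j)$, and every lag in the first case is at least $0.9\lambda(0,j)$. All lags are $O(nh^{-2})=o(nr)$ in absolute value, so the points used are distinct.

A child of vertex number $j$ has a number $j'$ with $j'-1\ge2(j-1)$, and therefore $\lambda(i-1,j')\ge\frac43\lambda(i,j)$. So, apart from the edges of the greedy walk, every child has a larger lag than its parent. Thus all edges of $T[Z]$ have length at most $r$.

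The vertices of $Z$ of level $\ell\le L$ lie within $\delta$ of $f_{h-\ell}$. Put every other vertex of level $\ell\le L$ on the right side into the cell containing $f_{h-\ell}-3\ell\delta$. The new edges also have length at most $r$.

After doing the same on the left, let $Y$ be the set of free points. We check \eqref{eq:free}, by symmetry only on the right. The points used in the third case for rank $i$ occupy at most a proportion $(2/3)^i+o(1)$ of any cell, and no cell is used for two ranks. A cell of depth at least $r/2$ that is not used in this way for rank $1$ therefore keeps $(5/9-o(1))\mu$ free points, which suffices. A cell $q$ that is used for rank $1$ keeps $(1/3-o(1))\mu$ free points. It lies to the right of $f_1-0.84h^{-2}$, so $q^+$ lies to the right of $1-0.9h^{-2}$. All points there are occupied by leaves, so $Y\cap q^+=\varnothing$, and \eqref{eq:free} holds again.

Give each remaining block the image of its parent as its source. For a block on the right side, the source is within $O(L\delta)$ of $f_{h-L}$, while all points of $Y$ lie to the left of $1-0.9h^{-2}$. So \eqref{eq:reach} holds for the corner $1$. The remaining blocks on each side have at least $n/4$ vertices in total, and Lemma~\ref{lem:fill} completes the embedding. By \eqref{eq:greedy}, $\PP[T\subseteq G(r)]\ge\Phi(x)-o(1)$.
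\end{proof}

\section{Bounded-degree trees}\label{sec:universal}

Put $s\coloneqq\Delta-1\geq2$. We use two standard observations. First, for $x\ge1$, every rooted $n$-vertex tree has an \emph{$x$-separator}: a set of at most $n/x$ vertices whose removal leaves components of size at most $x$. To find one, repeatedly select a vertex of largest level whose remaining subtree has more than $x$ vertices, and discard that subtree. Only vertices whose original subtree has more than $x$ vertices are selected. Second, items of total weight $W$, each of weight at most $w$, can be split greedily into $j$ groups of weight at least $W/j-w$ each.

The next lemma turns irregular pieces into blocks.

\begin{lemma}\label{lem:layers}
Let $T\in\cT(n,\Delta)$, and let $S\subseteq V(T)$ be non-empty. Let $K$ be a component of $T-S$ with at most $m$ vertices, of which $a(K)$ have a neighbour in $S$. If $H\ge2$ and $|K|\ge4a(K)s^{H-2}$, then $K$ is a block of height $H$ whose first layer consists of these $a(K)$ vertices. If $a(K)=1$ and $K$ is rooted at that vertex, then no child lies in an earlier layer than its parent.
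\end{lemma}

\begin{proof}
Order $K$ by breadth-first search, starting with these $a\coloneqq a(K)$ vertices. Each vertex discovers at most $s$ new ones, so the neighbours in $K$ of the first $W$ vertices are among the first $a+sW$. Cut the order into consecutive layers of sizes $a,as,\ldots,as^{H-2}$, followed by a last layer containing the rest. Then no edge skips a layer. The first $H-1$ layers have at most $2as^{H-2}$ vertices together, so the last one has at least $2as^{H-2}$.
\end{proof}

\begin{proposition}\label{prop:universal}
There is a constant $C_0=C_0(d)\ge2$ such that the following holds whenever $h$ is large and $n\ge C_0s^{h-1}$. If $\cX$ is regular, then $\tau_\Delta\le R/(h-1)$. If $d\ge2$ and $\cX$ is typical, then $\tau_\Delta\le\tcor_h$.
\end{proposition}

\begin{proof}
Let $r$ be $R/(h-1)$ or $\tcor_h$, respectively. In both cases \eqref{eq:range} holds and $hr\ge R-\delta$. Fix $T\in\cT(n,\Delta)$ and put $\gamma\coloneqq2^{-d-5}$. The implicit constants below do not depend on $C_0$.

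We first build a frame from any non-empty set $S_0$ of size $O(1)$. Let $S_1$ be a $2^{-L}n$-separator, and let $S'$ consist of $S_1$ and all vertices within distance $L$ of $S_0$. Then $|S'|=O(s^L)$, so the components $K$ of $T-S'$ satisfy $\sum_Ka(K)=O(s^{L+1})$. Hence, for $0\le j\leq 2L$, the components to which Lemma~\ref{lem:layers} does not apply with $H=h-L-j$ have total size
\begin{equation}\label{eq:short}
O(s^{h-1-j})=O(ns^{-j}/C_0).
\end{equation}
Adding these components for $j=2L$ to $S'$ gives a frame $S$. Unless stated otherwise, each block gets the largest height not exceeding $h-L$ that Lemma~\ref{lem:layers} allows. By \eqref{eq:short} with $j=0$, if $C_0$ is large, then all but $\gamma^2n/2$ vertices of $T$ lie in blocks of height $h-L$.

\emph{Case 1: some edge $v^+v^-$ splits $T$ into trees $T^+$ and $T^-$ with at least $\gamma n$ vertices each.} Let $S_0$ consist of $v^+$, $v^-$ and a $\gamma^2n$-separator. Distribute the components of $T-S_0$ lying in $T^+$ among the corners with first coordinate $1$, and those in $T^-$ among the other corners. We can do this so that each class $A_c$ has at least $\gamma^2n$ vertices. Let $b$ equal $o\pm(r/3)e_1$ on $S_0\cap V(T^\pm)$, where $e_1$ is the first coordinate vector. Then $\ip{b_c-o}{u_c}=r/(3\sqrt d)$. So every block of height $h-L$ satisfies \eqref{eq:robust}, and Lemma~\ref{lem:robust} applies.

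Now suppose that there is no such edge. Orient each edge towards its larger side and root $T$ at a sink $v$. Every \emph{branch}, that is, every component of $T-v$, has fewer than $\gamma n$ vertices. In particular, $s\ge4$. Take $S_0=\{v\}$ and $b(v)=o$. Call the subtree of a vertex of level $L+1$ \emph{heavy} if it has more than $2^{-L}n$ vertices, and \emph{light} otherwise. A light subtree avoids $S_1$, so it is a component $K$ of $T-S'$ with $a(K)=1$.

\emph{Case 2: the heavy subtrees have at least $n/2$ vertices in total.} The components $K$ inside them satisfy
\[\sum_Ka(K)\le2^L+\Delta|S_1|\le2s^{L/2+1}.\]
So Lemma~\ref{lem:layers} applies with $H=h-L+1$ to all of them, except for components of total size at most $8s^{h-L/2}=o(n)$. We use this height where possible. Distribute the branches among the classes $A_c$ so that each class contains blocks of height $h-L+1$ of total size at least $\gamma n$. These blocks satisfy \eqref{eq:robust}, so Lemma~\ref{lem:robust} applies.

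\emph{Case 3: the heavy subtrees have fewer than $n/2$ vertices in total.} Then the light subtrees that are full blocks have at least $n/4$ vertices in total. Split the branches into $2^{d+1}$ groups, each containing full blocks of total size at least $\gamma n$, and assign two groups to each corner.

If $r=R/(h-1)$, then full blocks satisfy \eqref{eq:robust}, and Lemma~\ref{lem:robust} applies. Suppose that $r=\tcor_h$, and take the paths given by \eqref{eq:spider}. They have length $h-O(1)$. Every full block contains a vertex of level at least $h$. So, for each $c$, we can choose a path $P_c$ of the same length as the path to $p_c$, starting at $v$ and ending in a full block of the first group of $c$. This gives a skeleton. Let $v_c\coloneqq v$, and let $U_c$ be the set of children of $v$ in the second group of $c$. Proposition~\ref{prop:extend} now embeds $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
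The family $\cT(n,\Delta)$ contains a tree of height at most $\lceil\log_sn\rceil$, and a.a.s.\ two points of $\cX$ are at distance $2R-o(1/\log n)$. So a.a.s.\ $R/\tau_\Delta\le\lceil\log_sn\rceil+o(1)$.

For the other direction of (i), let $h$ be the largest integer with $C_0s^{h-1}\le n$. Then $h\ge\log_sn-\log_2C_0$. If $h$ is large enough for Lemma~\ref{lem:typical} and Proposition~\ref{prop:universal}, then a.a.s.\ $R/\tau_\Delta\ge h-1$. Otherwise $\log_sn=O(1)$ and there is nothing to prove.

In (ii), we have $\tcor_h\le\trad_h\le\tau_\Delta$, and Proposition~\ref{prop:universal} shows that a.a.s.\ equality holds throughout. The limit law of $\tcor_h$ was found in the proof of Theorem~\ref{thm:window}~(iii).
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{The range of the universality theorem}

The error term in Theorem~\ref{thm:universal}~(i) cannot be replaced by $o(1)$. For fixed $s=\Delta-1$ and $n=\sum_{i=0}^hs^i$, the balanced $s$-ary tree shows that a.a.s.
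\[R/\tau_\Delta\le h+o(1)=\log_sn-\log_s\frac{s}{s-1}+o(1).\]

The lower bound on $n$ in part (ii) cannot be dropped either. If $\Delta<2^d$, or if $n\le(2^d-1)(\Delta-1)^{h-1}$, then $\cT(n,\Delta)$ contains a tree of height at most $h$ whose root has fewer than $2^d$ children. In any copy of this tree, two corner vertices lie in the same branch. By Lemma~\ref{lem:separate} and \eqref{eq:rad}, a.a.s.\ $\tau_\Delta\geq\trad_h+\Omega(h^{-2})$. A different criterion is therefore needed in this range.

\begin{problem}
For fixed $d\ge2$ and $\Delta\ge3$, determine $R/\tau_\Delta$ up to an additive error $o(1)$ for all $n$.
\end{problem}

\subsection{Roots of small degree}

For $d\ge3$ and $s_1<2^d$, Theorems~\ref{thm:hitting} and~\ref{thm:window} give the hitting radius and the order of the window. By Lemma~\ref{lem:separate}, its centre $\rho_T$ is the minimum of boundedly many convex programs of bounded dimension, one for each way of arranging the $2^d$ paths in the first $k_0$ levels. We do not know which arrangement is optimal in general, and the limit law should depend on it.

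\begin{problem}
For fixed $d\ge3$ and $2\le s<2^d$, find $\rho_T$ and the limit law of $\tau_T$ for the balanced $s$-ary tree $T$.
\end{problem}

\end{document}
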